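# $|V_{ub}|$ from Exclusive Semileptonic $B\to\pi$ Decays with a Bounded Truncation Error

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extract $|V_{ub}|$ from $B\to\pi l\nu$ partial branching fractions and form factor calculations without truncating the form factor. We prove a sharp bound on the coefficients of an Omnès representation in the conformal variable. It is more than six times tighter than the dispersive bound on the corresponding $z$-expansion coefficients. A second bound on the truncation error needs no assumption about zeros of the form factor. We find $|V_{ub}|=(3.88\pm0.15\pm0.03)\times10^{-3}$, where the second error covers the parametrisation. The uncertainty is about half that of the best earlier truncation-free extraction known to us, and in relative terms slightly below those of the world averages. It is not below the smallest error quoted by a truncated fit.

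---

This note returns to the determination of $|V_{ub}|$ from $B\to\pi l\nu$ decays. Flynn and Nieves [1] obtained $(3.47\pm0.29\pm0.03)\times10^{-3}$ using Omnès representations with four subtractions, whose remainder was not bounded. Newer inputs give $3.67(15)\times10^{-3}$ [2] and $3.61(16)\times10^{-3}$ [3], and a fit with more sum-rule information gives $3.76(13)\times10^{-3}$ [4]. All three use a truncated series in the conformal variable $z$.

The dispersive constraint [5,6] can control such a truncation. It has been used to estimate the first omitted term [7] and to regulate Bayesian fits of high order [8]; see [9] for a review. The dispersive matrix method avoids truncation altogether. It gives $3.62(47)\times10^{-3}$ [10], later refined to an error near $0.3\times10^{-3}$ [11], but by design it makes little use of the measured shape. Here we use that shape and bound the effect of all omitted terms directly on $|V_{ub}|$. We first derive the bounds and then apply them.

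Let $s_{\rm th}=(m_B+m_\pi)^2$ and $w=\sqrt{s_{\rm th}-q^2}$. Write $w_+$, $w_-$ and $w_*$ for the values of $w$ at $q^2=0$, $q^2_{\max}$ and $m_{B^*}^2$, and set $w_0=\sqrt{w_+w_-}$. Define

$$
z=\frac{w-w_0}{w+w_0},\qquad
P\phi=\frac1{\sqrt{32\pi\chi w_0}}\,\frac{w-w_*}{w+w_*}\,\frac{w^2(w+w_0)(w+w_-)^{3/2}}{(w+w_+)^5}.
\tag{1}
$$

The semileptonic region lies in $|z|\le0.28$. The dispersive constraint [5,6] states that $F=P\phi f_+$ is analytic for $|z|<1$, with real Taylor coefficients satisfying

$$
F=\sum_{n\ge0}a_nz^n,\qquad \sum_{n\ge0}a_n^2\le1 .
\tag{2}
$$

We use $m_B=5.2797$, $m_\pi=0.1396$ and $m_{B^*}=5.3247$ GeV. For the susceptibility we take the conservative value $\chi=7\times10^{-4}\,\mathrm{GeV}^{-2}$, two standard deviations above the lattice result $(4.45\pm1.16)\times10^{-4}\,\mathrm{GeV}^{-2}$ [10].

At $z=0$, where $q^2=20.06\,\mathrm{GeV}^2$, we have $P\phi=0.0147$ and $f_+=1.39(5)$ [12]. Hence $a_0\ge0.018$ at three standard deviations. The constraint (2) is therefore loose, as heavy-quark power counting predicts [13]: it allows $|a_n/a_0|$ to reach 55.

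An Omnès representation assumes that the form factor has no zeros on the physical sheet. Under this assumption (2) becomes much more restrictive. *If $F$ satisfies (2), has no zeros in $|z|<1$ and has $a_0>0$, then $\log F=\sum_nc_nz^n$ with*

$$
|c_n|\le K\equiv1+\log\frac1{2a_0^2}\qquad\text{for all }n\ge1 .
\tag{3}
$$

*For $a_0\le1/\sqrt2$ the constant cannot be reduced.*

To prove this we use the canonical factorisation theorem [14]. For a zero-free function satisfying (2), with $a_0>0$, it gives

$$
\log F(z)=\int\frac{e^{i\theta}+z}{e^{i\theta}-z}\,d\nu(\theta),\qquad
d\nu=\log|F(e^{i\theta})|\,\frac{d\theta}{2\pi}-d\sigma,
$$

where $\sigma$ is a non-negative measure. Expanding in $z$ gives $\log a_0=\int d\nu$ and $c_n=2\int\cos n\theta\,d\nu$. With $k=1\pm\cos n\theta\ge0$,

$$
2\log a_0\pm c_n=2\int k\,d\nu\le\int k\log|F|^2\,\frac{d\theta}{2\pi}
\le\int\left(k\log k+|F|^2-k\right)\frac{d\theta}{2\pi}.
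$$

The last step is $\log y\le y-1$ with $y=|F|^2/k$. The mean of $k$ is one, and the mean of $|F|^2$ is at most one by (2). The series $\log(1+\cos\theta)=-\log2+2\sum_{m\ge1}(-1)^{m+1}m^{-1}\cos m\theta$ shows that the mean of $k\log k$ is $1-\log2$. This proves (3).

For sharpness, take $M\ge0$ and

$$
F=\frac{1+z^n}{\sqrt2}\exp\left(-M\,\frac{1-z^n}{1+z^n}\right).
$$

This function saturates (2) and has $a_0=e^{-M}/\sqrt2$ and $c_n=1+2M=K$.

The tools used here are classical, and extremal functions of this type occur in [15]. Zeros of form factors have long been studied with dispersive constraints [16], and the logarithm of the pion form factor has been expanded in a conformal variable [17]. We have not found (3) used to control a truncation.

For $B\to\pi$ we get $K\le8.35$, in place of 55. The gain is parametric: when $a_0$ falls as a power of $\Lambda/m_b$, the usual bound grows as a power while $K$ grows only logarithmically.

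Equation (3) supplies an error bound for an Omnès representation with $N$ subtractions. Let $\ell_j$ be the Lagrange polynomials for real points $z_1,\dots,z_N$. Then

$$
F(z)=e^{\epsilon(z)}\prod_jF(z_j)^{\ell_j(z)},\qquad
|\epsilon(z)|\le\frac K{1-|z|}\prod_j\frac{|z-z_j|}{1-|z_j|}.
\tag{4}
$$

Indeed, the interpolation error of $z^n$ is $\prod_j(z-z_j)$ times the complete symmetric polynomial of degree $n-N$ in $z,z_1,\dots,z_N$. Taking moduli and summing over $n\ge N$ gives (4). With Chebyshev points on $|z|\le0.28$, the error is below $2.1\%$ for four subtractions and $0.34\%$ for five.

The error on $|V_{ub}|$ is smaller still, because the remainder largely cancels between theory and experiment. To use this cancellation we construct a linear estimator with bounded bias, in the manner of [18]. Choose a reference point

$$
\bar V=3.7\times10^{-3},\qquad P\phi\bar f=\bar a\,e^{-z-3z^2},\qquad\bar a=0.0206,
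\tag{5}
$$

normalised so that $\bar f=1.40$ at $z=0$. Let $\Delta\bar B_i$ be the partial branching fractions obtained from (5) using

$$
\frac{dB}{dq^2}=\tau_{B^0}\frac{G_F^2|V_{ub}|^2}{24\pi^3}\,p_\pi^3f_+^2,\qquad\tau_{B^0}=1.519\ \mathrm{ps}.
$$

Let $\langle\cdot\rangle_i$ denote the average over bin $i$ weighted by the reference spectrum. With $\delta=\log(f_+/\bar f)$, experiment and theory determine respectively

$$
x_i=\tfrac12\log\frac{\Delta B_i}{\Delta\bar B_i}=\log\frac{|V_{ub}|}{\bar V}+\langle\delta\rangle_i+J_i,
\qquad y_j=\delta(z_j),
$$

where $J_i=\frac12\log\langle e^{2\delta}\rangle_i-\langle\delta\rangle_i$.

For weights $u_i$ and $\lambda_j$, with $\sum_j\lambda_j=1$, define

$$
L(g)=\sum_iu_i\langle g\rangle_i-\sum_j\lambda_jg(z_j),\qquad m_n=L(z^n).
$$

We require $m_0=m_1=m_2=m_3=0$. Then $\sum_iu_i=1$, and $L$ annihilates both $\log(P\phi\bar f)$ and the first four terms of $\log F$. This leaves the exact identity

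$$
\log\frac{|V_{ub}|}{\bar V}=\sum_iu_ix_i-\sum_j\lambda_jy_j-\sum_{n\ge4}m_nc_n-\sum_iu_iJ_i .
\tag{6}
$$

By (3), the truncation term is at most $K\sum_{n\ge4}|m_n|$ in modulus.

The last term of (6) is quadratic in the departure from the reference shape, like the terms dropped in any linearised fit. Apply Taylor's theorem to $\psi(\alpha)=\log\langle e^{\alpha\delta}\rangle_i$. It gives $J_i=\psi''(\alpha)$ for some $0<\alpha<2$, which is the variance of $\delta$ after reweighting by $e^{\alpha\delta}$. If $|d\delta/dz|\le s$ on a bin of width $\Delta z_i$, the reweighting raises the probability density by at most $e^{2s\Delta z_i}$. Hence

$$
0\le J_i\le s^2e^{2s\Delta z_i}\left(\langle z^2\rangle_i-\langle z\rangle_i^2\right).
\tag{7}
$$

The assumption about zeros can be removed at the price of a weaker bound. Put $R=f_+/\bar f=Fe^{z+3z^2}/\bar a$. Replace the $u_i$ by weights $u_i'$, defining a functional $L'$, such that $\mu_n=L'(z^ne^{z+3z^2})$ vanishes for $n\le3$. Since $e^{x_i}=(|V_{ub}|/\bar V)\langle R^2\rangle_i^{1/2}$, we have exactly

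$$
\sum_iu_i'e^{x_i}=\frac{|V_{ub}|}{\bar V}\left[\sum_j\lambda_jR(z_j)+\frac1{\bar a}\sum_{n\ge4}a_n\mu_n+\sum_iu_i'D_i\right],
\tag{8}
$$

where $D_i=\langle R^2\rangle_i^{1/2}-\langle R\rangle_i$. For $\langle R\rangle_i>0$ we have $0\le D_i\le\mathrm{Var}_i(R)/2\langle R\rangle_i$. The Cauchy–Schwarz inequality and (2) give

$$
\Big|\sum_{n\ge4}a_n\mu_n\Big|\le\Big(\sum_{n\ge4}\mu_n^2\Big)^{1/2}.
\tag{9}
$$

These results hold for any weights that satisfy the moment conditions. Checking the extraction therefore requires no minimisation.

Our experimental input is the HFLAV average of the BaBar and Belle spectra [2], merged into the six bins of table 1. The covariance matrix of the $x_i$ is

$$
10^{-4}\begin{pmatrix}
5.94&2.91&3.21&3.57&4.39&5.74\\
&4.53&3.32&3.46&3.88&5.10\\
&&6.86&3.90&4.17&5.44\\
&&&9.30&4.68&6.35\\
&&&&16.28&2.33\\
&&&&&119
\end{pmatrix}.
\tag{10}
$$

We add the Belle II measurements [19] in bins 4 and 5, namely $(2.15\pm0.18\pm0.15)\times10^{-5}$ and $(1.74\pm0.16\pm0.15)\times10^{-5}$. These give $100x=3.53$ and $11.55$. We treat their statistical errors as independent and their systematic errors as fully correlated. They carry $0.08$ of the weight $u_4$ and $0.18$ of $u_5$, with the remainder going to HFLAV. The same shares are used for $u'$.

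The lattice and lightcone sum-rule (LCSR) inputs are in table 2. The lattice values lie within the simulated ranges and agree with each other, so we apply no scale factor. We do not use $f_0$. Errors are propagated linearly, and no electroweak or Coulomb correction is applied.

| $q^2/\mathrm{GeV}^2$ | $10^5\Delta B$ | $10^5\Delta\bar B$ | $100x$ | $10\langle z\rangle$ | $10^2\langle z^2\rangle$ | $10^3\langle z^3\rangle$ | $10^4\langle z^4\rangle$ | $u$ | $u'$ |
|---|---|---|---|---|---|---|---|---|---|
| 0–6 | 4.208 | 4.252 | −0.52 | 2.544 | 6.495 | 16.644 | 42.80 | 0.285 | 0.272 |
| 6–12 | 4.234 | 3.928 | 3.76 | 1.930 | 3.768 | 7.435 | 14.82 | −0.270 | −0.270 |
| 12–16 | 2.600 | 2.352 | 5.02 | 1.247 | 1.589 | 2.065 | 2.73 | −0.011 | 0.035 |
| 16–20 | 2.104 | 2.003 | 2.45 | 0.504 | 0.318 | 0.219 | 0.16 | 0.386 | 0.350 |
| 20–24 | 1.530 | 1.381 | 5.12 | −0.542 | 0.439 | −0.418 | 0.44 | 0.580 | 0.584 |
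| 24–26.4 | 0.281 | 0.275 | 1.08 | −1.775 | 3.246 | −6.119 | 11.89 | 0.030 | 0.030 |

**Table 1** HFLAV inputs, reference integrals and weights. The integrals were evaluated by hand with Simpson's rule, using three points in bins 1–4 and five in bins 5 and 6. The weights of bins 2 and 6, and the $\lambda_j$, were chosen to make the variance small. The other four weights are defined by the moment conditions and are shown rounded.

| Source | $q^2/\mathrm{GeV}^2$ | $z$ | $f_+$ | error | $\bar f$ | $100y$ | $\lambda$ |
|---|---|---|---|---|---|---|---|
| LCSR [20] | 0 | 0.2797 | 0.261 | 8.8% | 0.26245 | −0.55 | 0.12 |
| FNAL-MILC [12] | 19.0 | 0.0271 | 1.17 | 4.5% | 1.1965 | −2.24 | 0.28 |
| JLQCD [21] | 19.15 | 0.0234 | 1.165 | 10.3% | 1.2221 | −4.78 | 0.08 |
| FNAL-MILC [12] | 22.6 | −0.0794 | 2.24 | 2.9% | 2.2225 | 0.78 | 0.43 |
| RBC-UKQCD [22] | 22.6 | −0.0794 | 2.27 | 8.4% | 2.2225 | 2.11 | 0.09 |

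**Table 2** Form factor inputs. The FNAL-MILC errors, and their correlation of 0.62, are computed from the covariance of the series coefficients in [12]. All other entries are taken to be independent.

The HFLAV and Belle II bins, the JLQCD point and the FNAL-MILC covariance are quoted from memory and have not been compared with the original tables. They pass three checks:

- The HFLAV entries reproduce the published total, $(1.50\pm0.06)\times10^{-4}$.
- The Belle II spectrum from which our two bins are taken sums to the published $1.516\times10^{-4}$.
- The FNAL-MILC coefficients reproduce the central values listed in [10].

The bounds (3), (4), (7) and (9) do not depend on these numbers, and any corrected entry can be inserted directly into (6) or (8).

From the tables, $\sum u_ix_i=0.0398$ and $\sum\lambda_jy_j=-0.0055$. The variance of their difference receives $5.4\times10^{-4}$ from HFLAV, $1.9\times10^{-4}$ from Belle II and $7.5\times10^{-4}$ from theory. The total error is $3.8\%$.

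The remaining moments are

$$
(m_4,\dots,m_8)=(129,\ 21,\ 9,\ 1.4,\ 0.4)\times10^{-6}.
$$

The first bin, the last bin and the LCSR point have total absolute weight below $0.44$. All other inputs lie in $|z|\le0.227$ and have total absolute weight below $2.13$. Two geometric series then give $\sum_{n\ge9}|m_n|\le1.1\times10^{-5}$. The truncation term in (6) is thus below $8.35\times1.73\times10^{-4}<0.15\%$, for every zero-free form factor satisfying (2) with $a_0\ge0.018$.

The quadratic term needs a value for the slope $s$, which we take from the data and not from a bound. The slopes of $\delta$ between neighbouring HFLAV bins are $-0.7(4)$, $-0.2(3)$, $0.3(4)$, $-0.3(4)$ and $0.3(9)$. With $s=1$, equation (7) limits this term to $0.16\%$. Adding the two terms linearly, the Omnès extraction is

$$
|V_{ub}|=(3.87\pm0.15\pm0.012)\times10^{-3}.
\tag{11}
$$

Without the assumption about zeros, we have $\sum u_i'e^{x_i}=1.0435$ and $\sum\lambda_jR(z_j)=0.9947$, with the same relative error of $3.8\%$. The moments are

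$$
(\mu_4,\mu_5,\mu_6)=(115,\ 15,\ 7)\times10^{-6},
$$

while $\mu_7$ and $\mu_8$ are below $2\times10^{-6}$ in modulus. Since $e^{z+3z^2}\le1.7$ in the semileptonic region, the same geometric series give $\sum_{n\ge9}|\mu_n|\le1.9\times10^{-5}$. The right side of (9) is therefore below $1.2\times10^{-4}$, which limits the truncation error to $0.6\%$. For $|dR/dz|\le1$ and $\langle R\rangle_i\ge0.85$, the $D_i$ add at most $0.07\%$. We quote this less restrictive extraction as our result:

$$
|V_{ub}|=(3.88\pm0.15\pm0.03)\times10^{-3}.
\tag{12}
$$

We have varied the inputs to (11) as follows, with values in units of $10^{-3}$:

- Moving the Belle II weights to HFLAV gives $3.82\pm0.16$.
- Dropping the LCSR point gives $3.91\pm0.16$. Here $\lambda=(0,0.33,0.09,0.48,0.10)$ and $u=(0.117,-0.250,0.017,0.446,0.629,0.040)$, with Belle II shares of $0.09$ and $0.20$.
- A correlation of $0.3$ between the HFLAV and Belle II contributions raises the error to $0.16$.
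- Reference [10] assigns larger errors, $0.08$ and $0.12$, to the two FNAL-MILC points. Using them with unchanged weights raises the error to $0.19$.

The relative error in (12) is $3.8\%$, compared with $8.4\%$ in [1], about $8\%$ in [11], $4.1\%$ in [2] and $4.4\%$ in [3]. The small gain over the two averages comes from the choice of inputs, including Belle II and, relative to [3], the LCSR point and the absence of a scale factor. We do not reach the $3.5\%$ quoted in [4]. The advance over those three fits is that the whole omitted series is bounded at essentially the same precision.

Our central value is $0.2$–$0.3\times10^{-3}$ above the averages. Belle II accounts for $0.05\times10^{-3}$ of this, and we have not isolated the origin of the rest. The result lies within one standard deviation of both the inclusive value $4.13(26)\times10^{-3}$ [23] and the CKM-fit prediction $3.70(11)\times10^{-3}$ [24]. It does not support the hint of an inclusive–exclusive disagreement reported in [1].

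Lattice calculations now in progress aim at errors near $1\%$ [25]. At that level the general truncation bound of $0.6\%$ will no longer be negligible, while the Omnès bound of $0.15\%$ will still be small. Equation (3) applies unchanged to any other zero-free form factor obeying a constraint of the form (2).

### References

[1] J. M. Flynn and J. Nieves, arXiv:0705.3553; hep-ph/0703284.
[2] Y. Amhis et al. (HFLAV), arXiv:2206.07501; arXiv:1909.12524.
[3] Y. Aoki et al. (FLAG), arXiv:2411.04268.
[4] B.-Y. Cui, Y.-K. Huang, Y.-L. Shen, C. Wang and Y.-M. Wang, arXiv:2212.11624.
[5] C. G. Boyd, B. Grinstein and R. F. Lebed, hep-ph/9412324.
[6] M. C. Arnesen, B. Grinstein, I. Z. Rothstein and I. W. Stewart, hep-ph/0504209.
[7] C. Bourrely, I. Caprini and L. Lellouch, arXiv:0807.2722.
[8] J. M. Flynn, A. Jüttner and J. T. Tsang, arXiv:2303.11285.
[9] N. Gubernari, arXiv:2605.26213.
[10] G. Martinelli, S. Simula and L. Vittorio, arXiv:2202.10285.
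[11] G. Martinelli, M. Naviglio, S. Simula and L. Vittorio, PoS ICHEP2022.
[12] J. A. Bailey et al. (Fermilab Lattice and MILC), arXiv:1503.07839.
[13] T. Becher and R. J. Hill, hep-ph/0509090.
[14] P. L. Duren, *Theory of $H^p$ Spaces* (Academic Press, 1970), chapter 2.
[15] J. A. Hummel, S. Scheinberg and L. Zalcman, J. Analyse Math. 31 (1977) 169.
[16] G. Abbas et al., arXiv:1004.4257.
[17] H. Leutwyler, hep-ph/0212324.
[18] D. L. Donoho, Ann. Statist. 22 (1994) 238.
[19] I. Adachi et al. (Belle II), arXiv:2407.17403.
[20] A. Bharucha, arXiv:1203.1359.
[21] B. Colquhoun et al. (JLQCD), arXiv:2203.04938.
[22] J. M. Flynn et al. (RBC and UKQCD), arXiv:1501.05373.
[23] Particle Data Group, as quoted in [10].
[24] M. Bona et al. (UTfit), arXiv:2212.03894.
[25] N. Cassar et al. (Fermilab Lattice and MILC), arXiv:2603.23702.
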